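\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmiia}{Theorem II A}
\newtheorem*{thmiib}{Theorem II B}
\newtheorem*{thmiii}{Theorem III}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Irreducible weight modules of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
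We classify the irreducible $U_q(\g)$-modules with finite-dimensional weight spaces, for every finite-dimensional semisimple $\g$ and every $q$ that is not a root of unity. This is the quantum counterpart of the theorems of Fernando and Mathieu. The list contains a family of torsion free modules of type $B_n$ for each finite-dimensional irreducible representation of $\mathfrak{so}_{2n}$. We realize the irreducible modules with bounded multiplicities through quantized Weyl algebras, and prove that torsion free modules of types $B$ and $C$ are completely reducible. We also find all symmetrizable Kac--Moody algebras whose quantum groups have a torsion free module.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a finite-dimensional semisimple Lie algebra $\g$, an algebraically closed field $\F$ of characteristic zero and an element $q\in\F^\times$ of infinite order, and write $U=U_q(\g)$. All weight modules in this paper have finite-dimensional weight spaces. Such a module is \emph{bounded} if these dimensions are bounded, \emph{completely pointed} if they are at most one, and \emph{torsion free} if it is nonzero and all generators $E_i,F_i$ act injectively. Our aim is to classify the irreducible weight $U$-modules.

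For $\g$ itself, Fernando \cite{F} reduced the problem to torsion free modules of types $A$ and $C$, the completely pointed case was settled in \cite{BBL}, and Mathieu \cite{M} finished the classification. Futorny, Hartwig and Wilson \cite{FHW} classified the irreducible completely pointed $U_q(\mathfrak{sl}_{n+1})$-modules. Pedersen \cite{P1,P2} adapted the methods of Fernando and Mathieu outside type $G_2$, and listed torsion free modules of types $A$ and $C$ for transcendental $q$. It is asserted in \cite{P2} that no other type occurs, but this is not so: Futorny and Liu \cite[Theorem 6.1]{FL} proved, for an indeterminate $q$, that the types which occur are $A$, $B$ and $C$. The classification thus remained open in type $B$, and for algebraic $q$. Our proof treats all types and all $q$ together, and does not use the classical classification.

Let $I$ be the set of nodes of the Dynkin diagram. For $J\subseteq I$, let $U_J$ be generated by all $K_i^{\pm1}$ and the $E_j,F_j$ with $j\in J$, and let $W_J$ be the corresponding subgroup of the Weyl group $W$. For an irreducible weight $U_J$-module $S$, let $L_J(S)$ be the irreducible $U$-module containing $S$ in which $E_iS=0$ for $i\notin J$. Let $J(S)$ be the set of $i$ such that $K_i$ acts on $S$ by a scalar in $\pm q_i^{\N}$, where $\N=\{0,1,\dots\}$. We write ${}^wM$ for the module $M$ with its action composed with Lusztig's automorphism $T_w^{-1}$.

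\begin{thmi}
Every irreducible weight $U$-module is isomorphic to ${}^wL_J(S)$ for exactly one triple $(J,S,w)$, where $S$ is an irreducible torsion free $U_J$-module, taken up to isomorphism, and $w$ is the shortest element of $wW_{J\cup J(S)}$. All components of $J$ have type $A$, $B$ or $C$.
\end{thmi}

Such an $S$ is a tensor product of irreducible torsion free modules, one for each component of $J$, on one weight space of which the $K_i$ with $i\notin J$ are given arbitrary values. Type $A_1$ is elementary. So let $\g$ have type $A_n$, $B_n$ or $C_n$ with $n\ge2$. Write $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$, and $\alpha_n=\varepsilon_n-\varepsilon_{n+1}$, $\varepsilon_n$ or $2\varepsilon_n$ respectively. Put $v=q^2$ in type $B$ and $v=q$ otherwise, and fix $\sqrt{-1}\in\F$. A weight $\lambda$ is given by the eigenvalues $\lambda_i$ of the $K_i$. Let $\Lambda$ be the following set of weights, where $i<n$.
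\begin{itemize}
\item[$A_n$:] $\lambda_i\in q^{\N}$ and $\lambda_n\notin\pm q^{\N}$.
\item[$B_n$:] $\lambda_i=v^{\xi_i-\xi_{i+1}-1}$ and $\lambda_n=\sqrt{-1}\,q^{2\xi_n-1}$, where $\xi\in\Z^n\cup(\frac12+\Z)^n$ and $\xi_1>\dots>\xi_{n-1}>|\xi_n|$.
\item[$C_n$:] $\lambda_i=v^{\xi_i-\xi_{i+1}-1}$ and $\lambda_n=\pm q^{2\xi_n-2}$, where $\xi\in(\frac12+\Z)^n$ and $\xi_1>\dots>\xi_n>0$.
\end{itemize}
Let $Q\subseteq P$ be the root and weight lattices and $H=\Hom(P,\F^\times)$. For $\lambda\in\Lambda$ and $x\in H$, let $M(\lambda,x)$ be the localization of the irreducible highest weight module $L(\lambda)$, twisted by $x$ (Section \ref{s:prelim}). Put $\mu_i=x(\varepsilon_i)$ for $i\le n$, and in type $A$ also $\mu_{n+1}=\lambda_n^{-1}x(\varepsilon_{n+1})$.

\begin{thmiia}
The module $M(\lambda,x)$ is torsion free if and only if no $\mu_i$ lies in $\pm v^{\Z}$. It is then irreducible, and every irreducible torsion free module has this form. Two such modules $M(\lambda,x)$ and $M(\lambda',x')$ are isomorphic if and only if $\lambda'=\lambda y$ and $x'\in xyq^Q$ for some $y\in H$ with $y^2=1$. For $B_2=C_2$ both lists are to be taken, and they are disjoint.
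\end{thmiia}

We also compute the weight multiplicities. In type $B$ they equal the dimension of the irreducible $\mathfrak{so}_{2n}$-module of highest weight $\xi-(n-1,\dots,1,0)$. In type $C$ this number is divided by $2^{n-1}$. Type $A$ is treated in Proposition \ref{p:A}.

The completely pointed modules $\W(\mu)$ that come from quantized Weyl algebras give rise to all bounded modules.

\begin{thmiib}
Let $\g$ be simple of rank at least two. Infinite-dimensional irreducible bounded modules exist only in types $A$, $B$, $C$, and each is a subquotient of some $\W(\mu)\otimes V$ with $\dim V<\infty$. In types $B$ and $C$ every torsion free module is completely reducible.
\end{thmiib}

Our main tool is the determinant of $F_iE_i$ on a weight space. The defining relations alone force it to be a Laurent polynomial whose zeros lie on cosets of subtori of a very special kind. The method therefore applies beyond finite type.

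\begin{thmiii}
The quantum group of an indecomposable symmetrizable Kac--Moody algebra has a torsion free module if and only if its type is $A_n$, $B_n$, $C_n$, $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$.
\end{thmiii}

We do not classify the torsion free modules of the four affine series.

Several ideas come from earlier work. The reduction in Theorem I follows \cite{F,P1}. Twisted localization is due to Mathieu, and its quantum form is developed in \cite{P2}. Our determinants satisfy the equation of Mazorchuk and Turowska \cite{MT}. Hartwig and Rosso \cite{HR} showed, over polynomial rings, that each irreducible factor of a solution involves at most two indices, and Proposition \ref{p:walls} contains a multiplicative version of this. Liu \cite{Liu} used the same equation in multiplicity one and found the four affine series. The highest weight modules of type $B$ in our list appear in Mudrov's work on quantum spheres \cite{Mu}. The use of tensor products in Theorem II B follows the classical results of \cite{BL,BKLM}.

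\section{Preliminaries}\label{s:prelim}
To begin with, let $\g$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(a_{ij})$ indexed by $I=\{1,\dots,n\}$. Choose coprime positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put $q_i=q^{d_i}$. The algebra $U$ is generated by $E_i,F_i$ and commuting invertible elements $K_i$, subject to
\[
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\]
and the Serre relations. If $\mathrm l_j$ and $\mathrm r_j$ denote left and right multiplication by $F_j$, these read
\begin{equation}\label{e:serre}
\prod_{k=0}^{-a_{ji}}\bigl(\mathrm l_j-q_j^{a_{ji}+2k}\,\mathrm r_j\bigr)F_i=0\qquad(i\ne j),
\end{equation}
and likewise for the $E_i$. We use the coproduct $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The element
\begin{equation}\label{e:cas}
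C_i=(q_i-q_i^{-1})^2F_iE_i+q_iK_i+q_i^{-1}K_i^{-1}=(q_i-q_i^{-1})^2E_iF_i+q_i^{-1}K_i+q_iK_i^{-1}
\end{equation}
commutes with $E_i$ and $F_i$.

Let $Q$ and $Q^\vee$ be the free abelian groups on the $\alpha_i$ and the $\alpha_i^\vee$. Let $P=\Hom(Q^\vee,\Z)$, with dual basis $\varpi_i$. The rule $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$ maps $Q$ to $P$, and $(\omega,\alpha_i)=d_i\langle\omega,\alpha_i^\vee\rangle$ pairs $P$ with $Q$. Elements of $Q^\vee$ are one-parameter subgroups of the torus $H=\Hom(P,\F^\times)$. For $\nu\in Q$ define $q^\nu\in H$ by $q^\nu(\omega)=q^{(\omega,\nu)}$. The subgroup $q^Q$ is Zariski dense in $H$.

A weight is a homomorphism $\lambda:Q\to\F^\times$, and $\lambda_i=\lambda(\alpha_i)$. Elements of $H$ restrict to weights. Once a base weight $\lambda$ of a module $M$ is chosen, we write $M[\nu]=M_{\lambda q^\nu}$ and $\supp M=\{\nu\in Q\mid M[\nu]\ne0\}$. For $L(\lambda)$ the base weight is $\lambda$. The largest multiplicity of a bounded module is denoted $\deg M$. If $M$ is torsion free, then $\dim M[\nu]$ does not depend on $\nu$, so the $E_i$ and $F_i$ act bijectively.

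\begin{lemma}\label{l:ad}
Suppose that $U$ is mapped to an algebra in which $F_j$ is invertible. Then each of $E_i,F_i,K_i^{\pm1},C_i$ is a finite sum of eigenvectors of $\Ad F_j:u\mapsto F_juF_j^{-1}$, with eigenvalues $q_j^k$. The integer $k$ is even for $E_i$, and congruent to $a_{ji}$ modulo $2$ for the other elements.
\end{lemma}
\begin{proof}
The element $K_i$ has eigenvalue $q_j^{a_{ji}}$. For $i\neq j$, the element $E_i$ is fixed and \eqref{e:serre} gives the claim for $F_i$. Since $F_j$ and $C_j$ are fixed, the remaining claims follow from \eqref{e:cas}.
\end{proof}

\begin{lemma}\label{l:dense}
Let $Z\subseteq H$ be a coset of a subtorus and $\Gamma\subset\F^\times$ a finitely generated subgroup. Given finitely many $\omega\in P$ that are not constant on $Z$, the points $x\in Z$ with all $x(\omega)\notin\Gamma$ are dense in $Z$.
\end{lemma}
\begin{proof}
Choose a one-parameter subgroup $h$ of the subtorus on which none of the $\omega$ is trivial. Let $x\in Z$. As $\F^\times$ has infinite rank, some $z\in\F^\times$ has no positive power in the group generated by $\Gamma$ and the $x(\omega)$. The points $xh(z^k)$, $k>0$, have the required property, and $x$ is in their closure.
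\end{proof}

From now on $\g$ is finite-dimensional, with root system $\Phi$, unless we say otherwise. Lusztig's automorphisms \cite[Chapter 8]{J} satisfy $T_iE_i=-F_iK_i$, $T_iF_i=-K_i^{-1}E_i$ and $T_iK_j=K_jK_i^{-a_{ij}}$. For $j\ne i$, the element $T_iE_j$ is a linear combination of the $E_i^aE_jE_i^b$ with $a+b=-a_{ij}$, and similarly for $T_iF_j$. A \emph{root vector} is an element $T_wE_i$ or $T_wF_i$. Recall that $F_i$ is locally nilpotent on $L(\lambda)$ exactly when $\lambda_i\in\pm q_i^\N$, and that $L(\lambda)$ is finite-dimensional exactly when this holds for all $i$. We use three further standard facts.

\smallskip
(A) A reduced decomposition of the longest element of $W$ gives a root vector for each $\alpha\in\Phi$. The ordered monomials in these, for any fixed order, span $U$ over the algebra generated by the $K_i^{\pm1}$. Indeed, they commute up to scalars in the associated graded algebra of \cite[1.7]{DK}.

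\smallskip
(B) Extend $\lambda$ to an element of $H$ and put $t_\lambda=\lambda^2q^{2\rho}\in H$. If $L(\lambda q^\nu)$ is a subquotient of a module of highest weight $\lambda$, then $t_\lambda q^{2\nu}\in Wt_\lambda$. In particular, highest weight modules have finite length. If $2P\subseteq Q$ and $L(\lambda)$, $L(\lambda')$ have the same central character, then $t_{\lambda'}\in Wt_\lambda$. Both statements come from the central elements that act by the values at $t_\lambda$ of finite-dimensional characters. These elements involve the $K_\omega$ with $\omega\in Q+2P$, and exist whenever $q$ is not a root of unity; see \cite[Chapter 6 and 8.30]{J} and \cite[7.1]{Jo}.

\smallskip
(C) Let $C(U)$ be the cyclic subalgebra, that is, the centralizer of the $K_i$. An irreducible weight module is determined by any nonzero weight space, which is an irreducible $C(U)$-module. Write $M\sim M'$ if each $u\in C(U)$ has the same trace on $M_\lambda$ and $M'_\lambda$ for all $\lambda$. Then $M$ and $M'$ have the same irreducible subquotients, with the same multiplicities.

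\smallskip
For $\g=\mathfrak{sl}_2$ the algebra $C(U)$ is generated by $K_1^{\pm1}$ and $C_1$. Irreducible torsion free modules then correspond to pairs consisting of a coset $\lambda_1q^{2\Z}$ and an eigenvalue of $C_1$ different from all $a+a^{-1}$, $a\in\lambda_1q^{1+2\Z}$.

\begin{lemma}\label{l:root}
Let $X$ be a root vector of degree $\alpha$. The powers of $X$ form an Ore set, so the vectors of a module that are killed by a power of $X$ form a submodule. If $X$ is locally nilpotent on a weight module $M$, then for each $\nu$ we have $M[\nu+k\alpha]=0$ for $k\gg0$.
\end{lemma}
\begin{proof}
After applying an automorphism we may assume $X=E_i$. Each generator of $U$ is killed by a product of operators $u\mapsto Xu-cuX$ with $c\ne0$. So for every $k$ it satisfies $X^lu\in UX^k$ and $uX^l\in X^kU$ for large $l$. This property passes to sums and products.

Suppose the last claim fails, say for $\nu=0$. Then for infinitely many $k>0$ there is $0\ne\mathbf v_k\in M[k\alpha_i]$ with $E_i\mathbf v_k=0$. Up to a nonzero scalar, $E_i^kF_i^k\mathbf v_k$ is $\prod_{l=k+1}^{2k}(\lambda_i^2q_i^{2l}-1)\mathbf v_k$, which is nonzero for large $k$. Thus $F_i^k\mathbf v_k\in M[0]$ is an eigenvector of $C_i$ with eigenvalue $\lambda_iq_i^{2k+1}+\lambda_i^{-1}q_i^{-2k-1}$. This gives infinitely many eigenvalues on a finite-dimensional space.
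\end{proof}

In particular, all root vectors act bijectively on a torsion free module.

We now define twisted localization. Enumerate the nodes as $i_1,\dots,i_n$ and put
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad f_k=T_{i_1}\cdots T_{i_{k-1}}F_{i_k},\qquad\Sigma=\{\beta_1,\dots,\beta_n\}.
\]
The $\beta_k$ form a basis of $Q$, and the $\beta_k^\vee$ a basis of $Q^\vee$. Unless stated otherwise the enumeration is $n,n-1,\dots,1$. Then $f_1=F_n$, and $\Sigma$ consists of the $\varepsilon_i-\varepsilon_{n+1}$ in type $A$, and of $\alpha_n$ and the $\varepsilon_i+\varepsilon_n$, $i<n$, in types $B$ and $C$. We say that a property holds \emph{for deep $\nu$} if it holds on some translate of $-\N\Sigma$. The corresponding points $q^\nu$ are dense in $H$.

The $f_k$ commute up to scalars. Indeed, for $k<l$ the automorphism $(T_{i_1}\cdots T_{i_k})^{-1}$ takes $f_k$ to $-E_{i_k}K_{i_k}$, and $f_l$ to a homogeneous polynomial in $F_{i_{k+1}},\dots,F_{i_l}$. So we can invert all $f_k$ and obtain an Ore localization $U_\Sigma\supset U$.

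By Lemma \ref{l:ad}, the commuting automorphisms $\Ad f_k$ of $U_\Sigma$ are diagonalizable, with eigenvalues in $q_{i_k}^\Z$. For $x=\prod_k\beta_k^\vee(z_k)\in H$, let $\Theta_x$ multiply a joint eigenvector with eigenvalues $q_{i_k}^{r_k}$ by $\prod_kz_k^{r_k}$. This is an algebraic action of $H$ on $U_\Sigma$ by automorphisms that preserve the $Q$-grading. It fixes the center of $U$, and $\Theta_xK_i=x(\alpha_i)K_i$.

For a $U_\Sigma$-module $M$, let $M^x$ be $M$ with its action composed with $\Theta_x$. If $M$ has base weight $\lambda$, we give $M^x$ the base weight $\lambda x$. Since $\Theta_{q^\nu}$ is conjugation by a monomial of degree $-\nu$ in the $f_k^{\pm1}$, there is an isomorphism
\begin{equation}\label{e:shift}
M^x\cong M^{xq^\nu}\quad\text{taking }M^x[\nu]\text{ to }M^{xq^\nu}[0].
\end{equation}
So the characteristic polynomial of $u\in C(U)$ on $M^x[\nu]$ is a regular function of $xq^\nu\in H$.

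\begin{lemma}\label{l:sign}
If $y\in H$ and $y^2=1$, then $\Theta_y$ multiplies each of $E_i,F_i,K_i$ by a sign.
\end{lemma}
\begin{proof}
The automorphisms of $U$ with this property form a finite group. The formulas for $T_i$ show that $T_i$ normalizes it. For $y=\beta_k^\vee(-1)$, Lemma \ref{l:ad} shows that $\Theta_y$ is conjugate under $T_{i_1}\cdots T_{i_{k-1}}$ to an element of this group. These $y$ generate all the others.
\end{proof}

Put $\D L=U_\Sigma\otimes_UL$. Suppose that $L$ is irreducible and bounded, and that the $f_k$ are injective on it. Then $\D L$ is an irreducible $U_\Sigma$-module, all its multiplicities equal $\deg L$, and $L$ is its only irreducible $U$-submodule. The modules of Theorem II A are $M(\lambda,x)=(\D L(\lambda))^x$.

\begin{lemma}\label{l:loc}
Let $M$ be an irreducible weight $U_\Sigma$-module and $N$ a nonzero $U$-submodule. Then $\D N=M$, and $N[\nu]=M[\nu]$ for deep $\nu$. If $M$ is torsion free, then $N=M$.
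\end{lemma}
\begin{proof}
We have $\D N=M$ by irreducibility. So some monomial in the $f_k$ maps the finite-dimensional space $M[0]$ into $N$, which gives the second claim. If $M$ is torsion free, so is $N$, and then $\dim N[\nu]$ is constant.
\end{proof}

\section{Classification of irreducible weight modules}
Let $M$ be an irreducible weight module. By Lemma \ref{l:root}, a root vector of degree $\alpha$ is either injective or locally nilpotent on $M$. It is injective exactly when $\supp M$ contains infinitely many points of some ray $\nu+\N\alpha$. Let $T(M)$ be the set of such roots. Clearly $T({}^wM)=wT(M)$.

\begin{lemma}\label{l:T}
Put $T=T(M)$ and $J'=\{i\mid-\alpha_i\notin T\}$.
\begin{enumerate}
\item A root in the convex cone spanned by $T$ belongs to $T$.
\item The set $\supp M$ lies in finitely many translates of $\N T$.
\item If $\alpha_i\notin T$ for all $i\in J'$, then $T\cap\Phi^-=\Phi^-\setminus\Phi_{J'}$.
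\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\supp M+\N T\subseteq\supp M$. For (2), apply (A) to a weight vector of $M$, with the locally nilpotent root vectors placed on the right.

In (3), the operators $E_i,F_i$ are locally nilpotent for $i\in J'$. So $\supp M$ is stable under an affine reflection with linear part $s_i$. Hence $T$ is $W_{J'}$-stable and disjoint from $\Phi_{J'}$. We prove $-\beta\in T$ for $\beta\in\Phi^+\setminus\Phi_{J'}$ by induction on the height, the case of simple roots being clear. If $(\beta,\alpha_j)>0$ for some $j\in J'$, apply $s_j$. Otherwise $\beta=\alpha_i+\gamma$ with $i\notin J'$ and $\gamma\in\Phi^+$. If $\gamma\notin\Phi_{J'}$, use (1). If $\gamma\in\Phi_{J'}$, then $(\beta,\gamma)\le0$. So $\beta$ lies on the segment from $\alpha_i$ to $s_\gamma\alpha_i$, and (1) applies again.
\end{proof}

\subsection{Highest weight modules}
Lemma \ref{l:T} gives
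\begin{equation}\label{e:Thw}
T(L(\lambda))=\Phi^-\setminus\Phi_{J'},\qquad J'=\{i\mid\lambda_i\in\pm q_i^\N\}.
\end{equation}
For $L=L(\lambda)$ put $\ch L=\sum_\nu\dim L[\nu]e^\nu$ and $\mathcal N_\lambda=\ch L\cdot\prod_{\alpha>0}(1-e^{-\alpha})$. By (B), $\mathcal N_\lambda$ is supported on the finite set
\[
O_\lambda=\{\nu\in Q\mid t_\lambda q^{2\nu}\in Wt_\lambda\}.
\]
The stabilizer in $W$ of the coset $t_\lambda q^{2Q}$ acts on this coset, hence on $Q$ by affine isometries, and $O_\lambda$ is the orbit of $0$. So there is a vector $\xi$ such that $\xi+O_\lambda$ lies on a sphere centered at the origin.

\begin{lemma}\label{l:anti}
Let $L=L(\lambda)$ be bounded, and let $\xi$ be any such vector. Suppose that the cone spanned by $T(L)$ is generated by linearly independent roots $-\gamma_1,\dots,-\gamma_n$. Then $e^\xi\mathcal N_\lambda$ changes sign under $s_\alpha$ for every positive root $\alpha\notin\{\gamma_1,\dots,\gamma_n\}$.
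\end{lemma}
\begin{proof}
On a coset of $\sum\Z\gamma_k$, each set $\{\nu\mid\dim L[\nu]\ge j\}$, $1\le j\le\deg L$, is stable under subtracting the $\gamma_k$ and lies in a translate of $-\sum\N\gamma_k$. Its generating function is thus a shift of the Hilbert series of a monomial ideal. Hence $\ch L\cdot\prod_k(1-e^{-\gamma_k})$ is a finite sum, and $\mathcal N_\lambda$ is divisible by $1-e^{-\alpha}$. So the coefficients of $e^\xi\mathcal N_\lambda$ along any line parallel to $\alpha$ add up to zero. Such a line meets the sphere in at most one orbit of $s_\alpha$.
\end{proof}

\begin{proposition}\label{p:G}
In type $G_2$ every bounded module $L(\lambda)$ is finite-dimensional.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{l:anti} applies by \eqref{e:Thw}. Any four of the six reflections generate $W$, so $e^\xi\mathcal N_\lambda$ changes sign under all of them. As the roots are primitive in $Q$, it follows that $\mathcal N_\lambda$ is divisible by each $1-e^{-\alpha}$, $\alpha>0$. These factors are pairwise coprime, so $\ch L(\lambda)$ is a finite sum.
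\end{proof}

Now let $\g$ have type $B_n$ or $C_n$, $n\ge2$, so that $2P\subseteq Q$. The roots $\pm\varepsilon_i\pm\varepsilon_j$ form the root system of $\mathfrak{so}_{2n}$. Let $W'$ be its Weyl group and $\rho'=(n-1,\dots,1,0)$. Put $\xi^0=\rho-(\frac12,\dots,\frac12)$. We consider the weights
\begin{equation}\label{e:lambda}
\lambda=\zeta q^{\xi-\rho},\qquad\xi\in\xi^0+P,\qquad\xi_1>\dots>\xi_n.
\end{equation}
Here $q^\eta$ is the weight $\nu\mapsto q^{(\eta,\nu)}$, we have $\zeta_i=1$ for $i<n$, and $\zeta_n$ is $\sqrt{-1}$ in type $B$ and $\pm1$ in type $C$. These weights include those of $\Lambda$.

We have $t_\lambda=\tau q^{2\xi}$, where $\tau(\omega)=\zeta(2\omega)$. As $\tau$ has finite order, $t_\lambda$ determines both $\tau$ and $\xi$. In type $B$ we have $\tau(\varepsilon_i)=-1$, so a change of sign of one coordinate multiplies $\tau(\varpi_n)$ by $-1$. The stabilizer of $\tau$ is therefore $W'$. In type $C$ we have $\tau(\varepsilon_i)=\zeta_n$, so $\tau$ is $W$-invariant. There $w\xi\in\xi+Q$ only for $w\in W'$, because the $\xi_i$ are half-integers. In both types
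\begin{equation}\label{e:link}
\xi+O_\lambda\subseteq W'\xi.
\end{equation}
It also follows from (B) that the modules $L(\lambda)$, $\lambda\in\Lambda$, have pairwise different central characters, even when the two lists for $B_2=C_2$ are taken together.

\begin{proposition}\label{p:BC}
Let $\lambda$ be as in \eqref{e:lambda}, and suppose that $L(\lambda)$ is bounded. Then $\xi_{n-1}>|\xi_n|$ and
\[
e^\xi\mathcal N_\lambda=\sum_{w\in W'}\sgn(w)e^{w\xi}.
\]
Let $\delta$ be the dimension of the irreducible $\mathfrak{so}_{2n}$-module of highest weight $\xi-\rho'$. Then $\deg L(\lambda)$ is $\delta$ in type $B$ and $2^{1-n}\delta$ in type $C$.
\end{proposition}
\begin{proof}
In \eqref{e:Thw} we have $J'=\{1,\dots,n-1\}$. So Lemma \ref{l:anti} applies, with $\gamma_i=\varepsilon_i$ or $2\varepsilon_i$. Thus $e^\xi\mathcal N_\lambda$ is $W'$-antisymmetric, is supported on $W'\xi$, and has highest term $e^\xi$. This gives the first two claims.

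By Weyl's formula, the coefficients of $\ch L(\lambda)\cdot\prod(1-e^{-\gamma_i})$ add up to $\delta$. Their sum over one coset of $\sum\Z\gamma_i$ is the largest multiplicity on that coset. This is $\deg L(\lambda)$, since each coset contains deep points. The number of cosets in $Q$ is $1$ in type $B$ and $2^{n-1}$ in type $C$.
\end{proof}

In type $A_n$ let $\lambda\in\Lambda$, and define integers $\ell_1>\dots>\ell_n=0$ by $\lambda_i=q^{\ell_i-\ell_{i+1}-1}$ for $i<n$. Then $t_\lambda$ is a scalar multiple of the diagonal matrix with entries
\begin{equation}\label{e:entries}
q^{2\ell_1},\ \dots,\ q^{2\ell_n},\ (q\lambda_n)^{-2}.
\end{equation}
Call $\lambda$ \emph{regular integral} if the last entry is $q^{2\ell}$ for an integer $\ell\notin\{\ell_1,\dots,\ell_n\}$. In that case arrange these $n+1$ integers as $h_0>\dots>h_n$, so that $\ell=h_k$ with $k<n$. For a set $X$ of $n$ integers let $\delta(X)=\prod_{a>b\in X}(a-b)\big/\prod_{j<n}j!$, the number given by Weyl's dimension formula for $\mathfrak{gl}_n$.

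\begin{proposition}\label{p:A}
In type $A_n$ the module $L(\lambda)$ is bounded for all $\lambda\in\Lambda$. Its degree is $\sum_{j=0}^k(-1)^{k-j}\delta(\{h_i\mid i\ne j\})$ if $\lambda$ is regular integral, and $\delta(\{\ell_1,\dots,\ell_n\})$ otherwise.
\end{proposition}
\begin{proof}
Let $J=\{1,\dots,n-1\}$. Give the finite-dimensional irreducible $U_J$-module of highest weight $\lambda q^\nu$, $\nu=\sum\nu_i\varepsilon_i$, the label $(\ell_i+\nu_i)_{i\le n}$. Let $Y$ be the generalized Verma module induced from the one with label $(\ell_i)$. Its character is that of the inducing module times $\prod_{i\le n}(1-e^{\varepsilon_{n+1}-\varepsilon_i})^{-1}$. So $Y$ is bounded, with deep multiplicities $\delta(\{\ell_i\})$. By Pieri's rule it contains each label $(\ell_i')$ with
\[
\ell_1\ge\ell_1'>\ell_2\ge\ell_2'>\dots>\ell_n\ge\ell_n'
\]
once, and no other. By (B), the top label of a composition factor is such that all $q^{2\ell_i'}$ occur in \eqref{e:entries}. Hence $Y$ is irreducible unless $\lambda$ is regular integral.

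In the regular integral case let $Y_j$ and $L_j$ be the induced and the irreducible module with top label $(h_i)_{i\ne j}$. Put $h_{n+1}=-\infty$. Let $X_j$ be the set of labels with one entry in $(h_{i+1},h_i]$ for each $i\ne j$, and let $X_{-1}=\varnothing$. The labels of $Y_j$ are $X_j\cup X_{j-1}$. So its only possible factor besides $L_j$ is one copy of $L_{j-1}$. This factor does occur for $j=n$, because $L_n$ is finite-dimensional. If it occurs for some $j\ge2$, then $L_{j-1}$ has no label in $X_{j-2}$, so $L_{j-1}\ne Y_{j-1}$. By descending induction it occurs for all $j\ge1$. Comparing deep multiplicities gives the formula.
\end{proof}

\subsection{Torsion free modules}
Up to the end of Proposition \ref{p:diagram}, $\g$ is any indecomposable symmetrizable Kac--Moody algebra with $n\ge2$. Call a weight module $M$ with weights in $\lambda q^Q$ \emph{uniform} if all $M[\nu]$ have the same dimension $d>0$, and there are regular functions $\chi_i$ on $H\times\F$ with
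\[
\det\bigl(C_i-s\mid M[\nu]\bigr)=\chi_i(q^\nu,s).
\]
Put $a_i(x)=q_i\lambda_ix(\alpha_i)$ and $p_i(x)=\chi_i\bigl(x,a_i(x)+a_i(x)^{-1}\bigr)$. Then $p_i(q^\nu)$ is the determinant of $(q_i-q_i^{-1})^2F_iE_i$ on $M[\nu]$.

\begin{lemma}\label{l:det}
A torsion free module with weights in one coset is uniform. For a uniform module, $\chi_i$ is constant on the cosets of $\alpha_i^\vee(\F^\times)$, and
\begin{equation}\label{e:MT}
p_i(x)\,p_j(x)=p_i(xq^{\alpha_j})\,p_j(xq^{\alpha_i})\qquad(i\ne j).
\end{equation}
\end{lemma}
\begin{proof}
If $M$ is torsion free, the characteristic polynomial of $C_i$ on $M[\nu+k\alpha_j]$ is that of $F_j^kC_iF_j^{-k}$ on $M[\nu]$. By Lemma \ref{l:ad}, its coefficients are Laurent polynomials in $q_j^k$, with degrees bounded independently of $\nu$. As functions on $Q$, they are therefore finite sums of joint eigenfunctions of the shifts by the $\alpha_j$, with eigenvalues in $q_j^\Z$. These eigenfunctions are multiples of the $\nu\mapsto q^\nu(\omega)$, $\omega\in P$. So $M$ is uniform.

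Let $M$ be uniform. The operators $F_iE_i$ on $M[\nu]$ and $E_iF_i$ on $M[\nu+\alpha_i]$ have the same characteristic polynomial. By \eqref{e:cas}, $\chi_i$ is invariant under $q^{\Z\alpha_i}$, and hence under its closure $\alpha_i^\vee(\F^\times)$.

Choose bases of the weight spaces. Let $e_i(\nu)$ be the determinant of $E_i:M[\nu]\to M[\nu+\alpha_i]$, and $e_i'(\nu)$ that of $F_i$ in the opposite direction. The relation $E_jF_i=F_iE_j$ on $M[\nu+\alpha_i]$ gives
\[
e_j(\nu)e_i'(\nu)=e_i'(\nu+\alpha_j)e_j(\nu+\alpha_i).
\]
Multiplying by the same identity with $i$ and $j$ exchanged, we get \eqref{e:MT} on $q^Q$, and so on $H$.
\end{proof}

By the lemma, $p_i(x\alpha_i^\vee(z))$ has nonzero terms in $z^{2d}$ and $z^{-2d}$ for every $x$. So $p_i$ has zeros, but vanishes on no coset of $\alpha_i^\vee(\F^\times)$. We call the irreducible components of its zero set the \emph{walls} of $p_i$.

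\begin{proposition}\label{p:walls}
Let $M$ be uniform. Each wall has the form $\{x\mid x(\omega)=c\}$ with $\omega\in P$ primitive; we call $\pm\omega$ its normals. Let $\Omega$ be the finite set of normals of the walls of all $p_i$, and let $\omega\in\Omega$.
\begin{enumerate}
\item The function $p_j$ has a wall with normal $\omega$ if and only if $(\omega,\alpha_j)\ne0$.
\item At most one of the numbers $(\omega,\alpha_j)$ is positive, and at most one is negative.
\item The set $\Omega$ is $W$-stable.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be a wall of $p_i$, and put $Q_Z=\{\nu\mid q^\nu Z=Z\}$ and $G=Q/Q_Z$. For $k\ne0$ the groups $q^{\Z k\nu}$ and $q^{\Z\nu}$ have the same closure. So $G$ is a free abelian group, and $\alpha_i\ne0$ in $G$. For $\nu\in G$ let $o_j(\nu)$ be the order of $p_j$ along $q^\nu Z$. The sum $m_j=\sum_{\nu\in G}o_j(\nu)$ is finite, and $m_i>0$. For $j\ne k$, equation \eqref{e:MT} gives
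\[
o_j(\nu)+o_k(\nu)=o_j(\nu+\alpha_k)+o_k(\nu+\alpha_j).
\]
Multiply by $\nu$ and sum over $G$. The result is
\begin{equation}\label{e:moment}
m_j\alpha_k+m_k\alpha_j=0\quad\text{in }G\qquad(j\ne k).
\end{equation}
Taking $j=i$ shows that $G$ has rank one. So $Z$ is stable under a subtorus of codimension one, and is a coset of it. If $\omega$ is a normal, then $(\omega,\cdot)$ embeds $G$ in $\Z$. By \eqref{e:moment} with $j=i$, we have $m_k>0$ exactly when $(\omega,\alpha_k)\ne0$. By \eqref{e:moment} in general, any two nonzero numbers $(\omega,\alpha_j)$, $(\omega,\alpha_k)$ have opposite signs. This proves (1) and (2).

The map $x\mapsto x\,\alpha_j^\vee(a_j(x))^{-1}$ inverts $a_j$ and preserves $\chi_j$, so it preserves $p_j$. It is $s_j$ followed by a translation. If $s_j\omega\ne\omega$, then $p_j$ has a wall with normal $\omega$ by (1), and hence one with normal $s_j\omega$.
\end{proof}

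\begin{proposition}\label{p:diagram}
If a uniform module exists, then $\g$ has type $G_2$ or one of the types in Theorem III. In types $A$, $B$, $C$ the set $\Omega$ contains all $\pm\varepsilon_i$, provided that for $B_2=C_2$ the nodes are suitably numbered.
\end{proposition}
\begin{proof}
If $n=2$ and $a_{12}a_{21}>4$, then $s_1s_2$ has determinant $1$ and trace greater than $2$. It has no finite nonzero orbit, contrary to Proposition \ref{p:walls}(3). This gives the first claim in rank two.

In general write $\omega_j=\langle\omega,\alpha_j^\vee\rangle$, so that $(s_i\omega)_j=\omega_j-a_{ji}\omega_i$. For each $i$ there is $\omega\in\Omega$ with $\omega_i>0$. For any such $\omega$ and all $j\ne i$, Proposition \ref{p:walls} gives
\[
\omega_j\le0\le(s_i\omega)_j,
\]
and each of the two inequalities is strict for at most one $j$. The outer terms differ exactly when $j$ is a neighbor of $i$. So $i$ has at most two neighbors, and for each neighbor $j$ some element of $\Omega$ has nonzero coordinates at both $i$ and $j$. If there are two neighbors, each accounts for one strict inequality. Thus:
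\begin{itemize}
\item[$(*)$] if $i$ has two neighbors, $\omega\in\Omega$ and $\omega_i\ne0$, then $\omega_j\ne0$ for exactly one neighbor $j$, and $\omega_j=a_{ji}\omega_i$.
\end{itemize}

Let $i$ have two neighbors, let $j$ be one of them, and take $\omega\in\Omega$ with $\omega_i\omega_j\ne0$. The coordinates of $s_j\omega$ at $i$ and $j$ are $(1-a_{ij}a_{ji})\omega_i$ and $-a_{ji}\omega_i$. If the edge from $i$ to $j$ is not simple, then $(*)$ for $s_j\omega$ gives $a_{ij}a_{ji}=2$. In that case $j$ is an end node, since $(*)$ at $j$ would give $\omega_i=a_{ij}\omega_j=2\omega_i$. So for $n\ge3$ the diagram is a simply laced cycle, or a path whose inner edges are simple and whose end edges are simple or double. These are the diagrams of Theorem III.

In finite type $\Omega$ contains a dominant element. It is a fundamental weight $\varpi_j$, and $j$ is an end node by $(*)$. If $n\ge3$, then $(*)$ applied to $s_j\varpi_j$ shows that the edge at $j$ is simple. So this element is $\varepsilon_1$, or $-\varepsilon_{n+1}$ in type $A$. For $B_2=C_2$ we number the nodes so that $j=1$.
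\end{proof}

We return to finite type. By \eqref{e:shift}, a nonzero weight $U_\Sigma$-module $M$ with weights in one coset is uniform, and $p_i(xq^\nu)$ is the determinant of $(q_i-q_i^{-1})^2F_iE_i$ on $M^x[\nu]$. Hence $M^x$ is torsion free exactly when $xq^Q$ meets no wall. The next lemma describes what happens on a wall.

\begin{lemma}\label{l:break}
Let $M$ be an irreducible weight $U_\Sigma$-module and $Z$ a wall. One of the normals $\omega$ of $Z$ is nonnegative on $\Sigma$. There is $r>0$ such that, for $x\in Z$ and $(\omega,\nu)\le-r$, the support of the $U$-submodule generated by $M^x[\nu]$ lies in $\{\nu'\mid(\omega,\nu')<r\}$.
\end{lemma}
\begin{proof}
Let $Z$ be a wall of $p_i$. Let $Z^\circ$ be the set of $x\in Z$ such that $xq^Q$ meets only walls parallel to $Z$. It is dense by Lemma \ref{l:dense}. As there are finitely many walls, we can choose $r$ such that $p_j(xq^\nu)\ne0$ for all $j$ whenever $x\in Z^\circ$ and $|(\omega,\nu)|\ge r$.

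Let $x\in Z^\circ$. One of $E_i,F_i$ is not injective on $M^x$. Let $N\ne0$ be the largest submodule on which it is locally nilpotent. If $p_j(xq^\nu)\ne0$, then $E_j$ and $F_j$ are bijections between $M^x[\nu]$ and $M^x[\nu+\alpha_j]$, so $\dim N[\nu]=\dim N[\nu+\alpha_j]$. Each of the half-spaces $\pm(\omega,\nu)\ge r$ in $Q$ is connected by steps $\pm\alpha_j$, as one sees by first making the steps that lead away from its boundary. So $\dim N[\nu]$ is constant on each of them.

Since $(\omega,\alpha_i)\ne0$, Lemma \ref{l:root} shows that one of the two constants is zero. Choose the sign of $\omega$ so that this happens for $(\omega,\nu)\ge r$. By Lemma \ref{l:loc}, $N[\nu]=M^x[\nu]$ for deep $\nu$. Hence $\omega$ is nonnegative on $\Sigma$, so its sign does not depend on $x$, and $N[\nu]=M^x[\nu]$ whenever $(\omega,\nu)\le-r$.

Therefore every $u\in U$ of degree $\nu'-\nu$ kills $M^x[\nu]$ if $(\omega,\nu)\le-r$ and $(\omega,\nu')\ge r$. This is a closed condition on $x$, so it holds on all of $Z$.
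\end{proof}

\begin{theorem}\label{t:tf}
Let $\g$ be simple of rank at least two, and let $M$ be an irreducible torsion free module. Then $\g$ has type $A$, $B$ or $C$, and $M\cong(\D L(\lambda))^x$ for some $\lambda\in\Lambda$ and $x\in H$.
\end{theorem}
\begin{proof}
\emph{Step 1: a highest weight module.} Number the nodes as in Proposition \ref{p:diagram}. The module $M$ is an irreducible $U_\Sigma$-module. Choose $n$ walls with linearly independent normals $\omega^{(k)}$ that are nonnegative on $\Sigma$. In types $A$, $B$, $C$ take $\omega^{(k)}=\varepsilon_k$. These walls have a common point $x$. By Lemma \ref{l:break}, $M^x$ has a nonzero $U$-submodule $N$ on whose support all $\omega^{(k)}$ are bounded above.

Let $\phi$ be a regular combination of the $\omega^{(k)}$ with positive integer coefficients, and let $w\phi$ be dominant. A weight vector of $N$ at which $\phi$ is maximal is a highest weight vector of ${}^wN$. By (B), ${}^wN$ contains an irreducible highest weight module $L=L(\lambda)$. It is bounded, and it is infinite-dimensional because $f_1$ is injective on $N$. So Proposition \ref{p:G} excludes $G_2$.

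In the other types take $\phi=\sum_k(n+1-k)\varepsilon_k$ and $w=1$. Then $M^x=\D L$ by Lemma \ref{l:loc}. For $i<n$ we have $\lambda_i\in\pm q_i^\N$, since $\varepsilon_{i+1}$ is bounded above on $\supp L$. Also $\lambda_n\notin\pm q_n^\N$. By Lemma \ref{l:sign},
\begin{equation}\label{e:sign}
(\D L(\lambda))^y\cong\D L(\lambda y)\qquad(y^2=1).
\end{equation}
The signs $y(\varepsilon_1),\dots,y(\varepsilon_n)$ can be chosen freely in types $A$ and $C$, and subject only to having product $1$ in type $B$. This finishes type $A$.

\emph{Step 2: the value of $\lambda_n$ in types $B$ and $C$.} Consider the function $p_n$ of $\D L$. It is a translate of that of $M$, so it vanishes on a wall $\{x\mid x(\varepsilon_n)=c\}$. Put $\Gamma=q_n^{2\Z}$. For deep $\nu$ and $a=a_n(q^\nu)$ we have
\[
p_n\bigl(q^\nu\alpha_n^\vee(z)\bigr)=\det\bigl(C_n-az^2-a^{-1}z^{-2}\mid L[\nu]\bigr).
\]
Since $E_n$ is locally nilpotent on $L$, each eigenvalue of $C_n$ on $L[\nu]$ is $b+b^{-1}$ with $b\in a\Gamma$. So every zero $z$ satisfies $z^2\in\Gamma\cup\lambda_n^{-2}\Gamma$.

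In type $B$, the value of $\varepsilon_n$ at $q^\nu\alpha_n^\vee(z)$ is $q^{2\nu_n}z^2$. By Lemma \ref{l:sign}, $p_n$ also vanishes where $x(\varepsilon_n)=-c$. So $c$ and $-c$ both lie in $\Gamma\cup\lambda_n^{-2}\Gamma$, which forces $\lambda_n^2\in-q^{2\Z}$.

In type $C$ this value is $q^{\nu_n}z$, and $\nu_n$ may have either parity. So $c^2$ and $q^2c^2$ both lie in $\Gamma\cup\lambda_n^{-2}\Gamma$, which forces $\lambda_n^2\in q^{2+4\Z}$.

In both cases $\lambda=\sigma\zeta q^{\xi-\rho}$, with $\sigma^2=1$ and $\zeta,\xi$ as in \eqref{e:lambda}. The factor $\sigma$ does not affect multiplicities, so $\xi_{n-1}>|\xi_n|$ by Proposition \ref{p:BC}.

\emph{Step 3: normalization.} Let $x'=\alpha_n^\vee(q_n\lambda_n)^{-1}$ and $\lambda'=\lambda x'$, so that $\lambda'q^\rho=s_n(\lambda q^\rho)$. As $f_1=F_n$, the automorphism $\Theta_{x'}$ fixes $F_n$, $C_n$ and the $E_i$ with $i<n$. It follows from \eqref{e:cas} that the highest weight vector of $L$ is killed by all $E_i$ in $(\D L)^{x'}$. It generates a submodule $N'$ with quotient $L(\lambda')$, on which the $f_k$ are injective by \eqref{e:Thw}. The irreducible $U_\Sigma$-module $(\D L)^{x'}=\D N'$ maps onto $\D L(\lambda')\ne0$, so the two are isomorphic.

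We may thus replace $\lambda$ by $\lambda'$. This changes the sign of $\xi_n$, and in type $B$ also that of $\prod_i\sigma(\varepsilon_i)$. We arrange that this product is $1$ in type $B$, and that $\xi_n>0$ in type $C$. Then \eqref{e:sign} moves $\lambda$ into $\Lambda$.
\end{proof}

\subsection{Modules with torsion}
Let $S$ be an irreducible torsion free $U_J$-module. By (A), $L_J(S)$ has finite-dimensional weight spaces. We claim that
\begin{equation}\label{e:Tind}
T(L_J(S))=\Phi_J\cup\bigl(\Phi^-\setminus\Phi_{J\cup J(S)}\bigr).
\end{equation}
The support shows that the left side contains $\Phi_J$ and no other positive root.

Let $i\notin J$. The eigenvalues of $K_i$ on $S$ form a coset of the group generated by the $q_i^{a_{ij}}$, $j\in J$. If $F_i$ is locally nilpotent, they all lie in $\pm q_i^\N$, because $E_iS=0$. Then that group is trivial and $i\in J(S)$. Conversely, let $K_i$ act on $S$ by $\pm q_i^k$, $k\in\N$. Then $i$ is not adjacent to $J$, so $F_i^{k+1}S$ is $U_J$-stable, and it is killed by all $E_l$ with $l\notin J$. It generates a proper submodule, and is therefore zero. Now \eqref{e:Tind} follows from Lemma \ref{l:T}(3).

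\begin{proof}[Proof of Theorem I]
Let $M$ be irreducible, and let $\mathcal C$ be the cone spanned by $T(M)$. Choose a generic rational vector $\phi$ among those with $(\phi,\mathcal C)\le0$. The roots orthogonal to $\phi$ are those in $\mathcal C\cap-\mathcal C$, and they lie in $T(M)$ by Lemma \ref{l:T}(1). Write $\phi=w\phi_0$ with $\phi_0$ dominant, and $M={}^wM'$. Put $J=\{j\mid(\phi_0,\alpha_j)=0\}$.

By Lemma \ref{l:T}(2), $\phi_0$ attains a maximum on $\supp M'$. Let $S$ be the sum of the weight spaces where it does. Then $S$ is a torsion free $U_J$-module killed by the $E_i$ with $i\notin J$, and it is irreducible because $M'$ is. So $M'=L_J(S)$. This argument used only the set $T(M')$, which by \eqref{e:Tind} is stable under $W_{J\cup J(S)}$ and determines $J(S)$. We may therefore repeat it with $w$ replaced by the shortest element of $wW_{J\cup J(S)}$. The claim about the components of $J$ follows from Theorem \ref{t:tf}, with a power of $q$ in place of $q$.

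For uniqueness, \eqref{e:Tind} shows that the sum of the roots in $T(M)$ is $-w\eta$, where $\eta$ is dominant with stabilizer $W_{J\cup J(S)}$. So $M$ determines the coset $wW_{J\cup J(S)}$, and hence $w$. It then determines $L_J(S)$, the set $J$ by \eqref{e:Tind}, and $S$ as the top component.
\end{proof}

\section{Construction of irreducible torsion free modules}
Let $\g$ have type $A_n$, $B_n$ or $C_n$, with $n\ge2$. Put $m=n+1$ in type $A$ and $m=n$ otherwise, and write $[a]=(a-a^{-1})/(v-v^{-1})$. The quantized Weyl algebra $A_m^v$ has generators $\sx_i,\sy_i,\sk_i^{\pm1}$, $1\le i\le m$. Generators with different indices commute, and
\[
\sk_i\sx_i=v\sx_i\sk_i,\qquad\sk_i\sy_i=v^{-1}\sy_i\sk_i,\qquad\sx_i\sy_i=[\sk_i],\qquad\sy_i\sx_i=[v\sk_i].
\]
There is a homomorphism $\pi:U\to A_m^v$ (see \cite{Ha,KO}) with
\[
E_i\mapsto\sx_i\sy_{i+1},\qquad F_i\mapsto\sx_{i+1}\sy_i,\qquad K_i\mapsto\sk_i\sk_{i+1}^{-1}\qquad(i<m),
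\]
and, at the last node in types $B$ and $C$,
\begin{align*}
B_n:\quad&E_n\mapsto\sx_n,&&F_n\mapsto-\sqrt{-1}\,\frac{q+q^{-1}}{q-q^{-1}}\,\sy_n,&&K_n\mapsto\sqrt{-1}\,q\,\sk_n;\\
C_n:\quad&E_n\mapsto\frac{\sx_n^2}{q+q^{-1}},&&F_n\mapsto-\frac{\sy_n^2}{q+q^{-1}},&&K_n\mapsto q\,\sk_n^2.
\end{align*}
The algebra $A_m^v$ acts on the space with basis $b_\mu$, $\mu\in(\F^\times)^m$, by
\[
\sk_ib_\mu=v^{-1}\mu_ib_\mu,\qquad\sx_ib_\mu=[\mu_i]\,b_{\mu v^{\varepsilon_i}},\qquad\sy_ib_\mu=b_{\mu v^{-\varepsilon_i}},
\]
where $\mu v^\nu=(\mu_iv^{\nu_i})_i$. The span $\W(\mu)$ of the $b_{\mu v^\nu}$, $\nu\in Q$, is a completely pointed $U$-module. It is torsion free if no $\mu_i$ lies in $\pm v^\Z$. Note that the tensor product of a torsion free module with a finite-dimensional module $V\neq0$ is torsion free, as one sees by filtering $V$ by weights.

For $\lambda\in\Lambda$ and $x\in H$, let $\mu(\lambda,x)$ be the tuple defined before Theorem II A.

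\begin{proposition}\label{p:tensor}
For $\lambda\in\Lambda$ the module $L(\lambda)$ is bounded. There are a finite-dimensional module $V$ and irreducible bounded highest weight modules $L_1=L(\lambda),L_2,\dots,L_r$ such that
\[
\W(\mu(\lambda,x))\otimes V\sim\bigoplus_{k=1}^r(\D L_k)^x\qquad\text{for all }x\in H.
\]
In types $B$ and $C$, no $L_k$ with $k>1$ has the central character of $L(\lambda)$.
\end{proposition}
\begin{proof}
Let $\mu^0=\mu(\lambda,1)$. The vectors $b_{\mu^0v^\nu}$ with $\nu_1,\dots,\nu_n\le0$ span a submodule $L^0$ of $\W(\mu^0)$. Its support is connected by steps $\pm\alpha_i$, and $E_i,F_i$ are nonzero along each step; in type $A$ this uses $\lambda_n\notin\pm q^\N$. So $L^0$ is an irreducible highest weight module.

For finite-dimensional $V$, the module $L^0\otimes V$ is bounded and has a finite filtration by highest weight modules. The coordinates $\nu_1,\dots,\nu_n$ are bounded above on its support. So each infinite-dimensional composition factor has $J'=\{1,\dots,n-1\}$ in \eqref{e:Thw}, and the $f_k$ are injective on it. Let $L_1,\dots,L_r$ be these factors. We choose an irreducible $V$ so that $L(\lambda)$ is among them.

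In type $A$, the module $L^0$ has highest weight $(1,\dots,1,\lambda_n)$, and we take $V$ of highest weight $(\lambda_1,\dots,\lambda_{n-1},1)$.

In types $B$ and $C$, the highest weight of $L^0$ is \eqref{e:lambda} with $\xi=\xi^0$, and with $\zeta_n=1$ in type $C$. Take $V$ with extremal weight $\xi-\xi^0$. In type $C$ with $\zeta_n=-1$, tensor it with the one-dimensional module of weight $\zeta$. Proposition \ref{p:BC} applies to $L^0$ and to all composition factors of $L^0\otimes V$. Comparing the coefficients of $e^\xi$ shows that $L(\lambda)$ occurs with multiplicity
\[
\sum_{w\in W'}\sgn(w)\dim V_{\xi-w\xi^0}.
\]
Both $\xi$ and $\xi^0$ are strictly dominant for $\mathfrak{so}_{2n}$, so $|\xi-w\xi^0|>|\xi-\xi^0|$ for $w\ne1$. The multiplicity is therefore $1$. The claim about central characters follows from (B) and \eqref{e:link}.

Finally, on either side of the asserted relation, the trace of $u\in C(U)$ on the space of weight $\lambda xq^\nu$ is a regular function of $xq^\nu$. For $x=1$ and deep $\nu$, both traces equal the trace on $L^0\otimes V$. So the two functions coincide.
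\end{proof}

\begin{proof}[Proof of Theorem II A]
Suppose that no $\mu_i$ lies in $\pm v^\Z$. Then $F_iE_i$ is invertible on each weight space of $\W(\mu)\otimes V$, and hence on each weight space of $M(\lambda,x)$ by Proposition \ref{p:tensor}. So $M(\lambda,x)$ is torsion free, and it is irreducible by Lemma \ref{l:loc}.

It follows from Lemma \ref{l:dense} that each wall of $\D L(\lambda)$ is given by an equation $\mu_i=c$ with $c\in\pm v^\Z$. Every $i\le m$ occurs, because $\Omega$ is nonempty and $W$-stable. The set of $x$ for which $M(\lambda,x)$ is not torsion free is stable under $q^Q$, and by Lemma \ref{l:sign} under elements of order two. These translations multiply $\mu_i$ by arbitrary elements of $\pm v^\Z$. So this set contains every $x$ with some $\mu_i\in\pm v^\Z$. This proves the first claim, and Theorem \ref{t:tf} shows that the list is complete.

The stated isomorphisms exist by \eqref{e:shift} and \eqref{e:sign}. Conversely, let $M(\lambda,x)\cong M(\lambda',x')$.

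In types $B$ and $C$ the central characters give $\lambda=\lambda'$, and they also separate the two lists for $B_2=C_2$. The weights then give $x'\in xyq^Q$ with $y$ trivial on $Q$. Such a $y$ satisfies $y^2=1$ and $\lambda y=\lambda$.

In type $A$, the isomorphism is $U_\Sigma$-linear, so $M(\lambda,xz)\cong M(\lambda',x'z)$ for all $z\in H$. For $i\le n$, the first module is not torsion free when $z(\varepsilon_i)=x(\varepsilon_i)^{-1}$. Since $n\ge2$, the other $\varepsilon_j$ are not constant on this set of $z$. Lemma \ref{l:dense} and the first claim give $x'(\varepsilon_i)\in\pm x(\varepsilon_i)q^\Z$. So $x'\in xyq^Q$ with $y^2=1$. Then $\D L(\lambda')\cong\D L(\lambda y)$, and comparing irreducible $U$-submodules gives $\lambda'=\lambda y$.
\end{proof}

All multiplicities of $M(\lambda,x)$ equal $\deg L(\lambda)$, which was computed in Propositions \ref{p:BC} and \ref{p:A}.

\medskip
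\emph{Example:} Let $\g=\mathfrak{so}_7$. This Lie algebra has no torsion free modules \cite{F}. For $U_q(\mathfrak{so}_7)$, the choices $\xi=(2,1,0)$, $(\frac52,\frac32,\pm\frac12)$ and $(3,1,0)$ give three-parameter families of irreducible torsion free modules, with weight multiplicities $1$, $4$ and $6$ respectively.

\begin{lemma}\label{l:ext}
In types $B$ and $C$, a weight module that is an extension of a torsion free module $\W(\mu)$ by itself is split.
\end{lemma}
\begin{proof}
Let $\widetilde\W$ be the extension, and let $\epsilon$ be the endomorphism $\widetilde\W\to\W(\mu)\to\widetilde\W$. The weight spaces are free of rank one over $\F[\epsilon]/(\epsilon^2)$, and the proof of Lemma \ref{l:det} works over this ring. So $(q_i-q_i^{-1})^2F_iE_i$ acts by the values of a regular function $p_i+\epsilon r_i$ on $H$. The function $r_i$ is constant on the cosets of $\alpha_i^\vee(\F^\times)$, because $K_i$ acts by scalars in $\F$.

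Write $x_i=x(\varepsilon_i)$. After a translation of $H$ we have, up to nonzero constants,
\[
p_i=[x_i][v^{-1}x_{i+1}]\ \ (i<n),\qquad p_n=[x_n]\ \text{ in type }B,\qquad p_n=[x_n][qx_n]\ \text{ in type }C.
\]
For $g_i=r_i/p_i$, equation \eqref{e:MT} gives
\begin{equation}\label{e:lin}
g_i(x)+g_{i+1}(x)=g_i(xq^{\alpha_{i+1}})+g_{i+1}(xq^{\alpha_i}).
\end{equation}
We first take $i=n-1$ and show that $r_n=0$.

In type $C$, the poles along $x_n=1$ give $r_n(x)=-r_n(xq^{\alpha_{n-1}})$ there. This set meets every coset of $\alpha_n^\vee(\F^\times)$, so the identity holds on $H$. Translation by $q^{\alpha_{n-1}}$ has all its eigenvalues in $q^\Z$, so $r_n=0$.

In type $B$, the poles along $x_n=\pm1$ and $x_n=\pm v$ give, for a constant $\kappa\ne0$,
\[
[x_{n-1}]\,r_n(x)=\kappa\,r_{n-1}(xq^{\alpha_n})=[x_{n-1}]\,r_n(xq^{\alpha_{n-1}})\qquad\text{when }x_n=\pm1.
\]
So $r_n$ is invariant under $q^{\alpha_{n-1}}$, and hence under $\alpha_{n-1}^\vee(\F^\times)$. Translation by $\alpha_{n-1}^\vee(-1)$ thus preserves $r_n$, $r_{n-1}$ and the set $x_n=\pm1$, but it changes the sign of $[x_{n-1}]$. Again $r_n=0$.

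If $r_{i+1}=0$, then \eqref{e:lin} shows that $g_i$ has no pole along $x_{i+1}=v$. So $r_i$ vanishes there, and hence everywhere. By descending induction all $r_i$ are zero.

On each weight space, $F_i$ is now an $\F$-multiple of $E_i^{-1}$. The relations $E_iF_j=F_jE_i$ then show that the $E_i$ commute up to scalars in $\F$ on each weight space. So a weight vector outside $\epsilon\widetilde\W$ generates a completely pointed submodule, which is a complement to $\epsilon\widetilde\W$.
\end{proof}

\begin{proof}[Proof of Theorem II B]
Let $L$ be irreducible, bounded and infinite-dimensional. Write $L={}^wL'$ with $L'=L_J(S)$. By \eqref{e:Tind} and Lemma \ref{l:T}(2), $J(S)\ne I$. Enumerate the nodes so that $i_1\notin J(S)$ and every initial segment is connected. Then each $\beta_k$ involves $\alpha_{i_1}$, so the $f_k$ are injective on $L'$. Form $\D L'$ with this enumeration.

By Proposition \ref{p:walls} and Lemma \ref{l:dense}, some twist $(\D L')^z$ is torsion free, and it is irreducible by Lemma \ref{l:loc}. By Theorem \ref{t:tf}, $\g$ has type $A$, $B$ or $C$, and ${}^w((\D L')^z)\cong M(\lambda,x)$ for some $\lambda$ and $x$. The relation
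\[
{}^w\bigl((\D L')^{zz'}\bigr)\sim M\bigl(\lambda,x\,w(z')\bigr)
\]
holds for $z'\in q^Q$, and hence for all $z'\in H$, since traces are regular functions. Take $z'=z^{-1}$. By (C) and Proposition \ref{p:tensor}, $L$ is a subquotient of some $\W(\mu)\otimes V$.

Now let $\g$ have type $B$ or $C$. A torsion free module is a direct sum of modules with weights in a single coset, and these have finite length. The torsion free modules of finite length, together with $0$, form an abelian category $\mathcal T$. By the proof of Theorem II A, non-isomorphic simple objects of $\mathcal T$ differ in their central characters or in their cosets of weights, so there are no extensions between them.

By Lemma \ref{l:ext}, a torsion free module $\W(\mu)$ is therefore projective in $\mathcal T$. So is $\W(\mu)\otimes V$, because tensoring with $V$ has an exact right adjoint on $\mathcal T$. By Proposition \ref{p:tensor}, each simple object occurs in some $\W(\mu)\otimes V$ as the only composition factor with its central character. It is then a direct summand, and hence projective. Thus $\mathcal T$ is semisimple.
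\end{proof}

\begin{proof}[Proof of Theorem III]
Type $A_1$ was treated in Section \ref{s:prelim}. In higher rank, Lemma \ref{l:det} and Proposition \ref{p:diagram} leave only the listed types and $G_2$. Theorem \ref{t:tf} excludes $G_2$, since a torsion free module has an irreducible submodule.

The modules $\W(\mu)$ give existence in finite type. For the four affine series there are also homomorphisms to $A_m^v$, due to \cite{Ha,KO} and collected in \cite[Proposition 4.5]{Liu}. They send each $E_i$ and $F_i$ to a nonzero multiple of a monomial in the $\sx_j,\sy_j$, and each $K_i$ to a multiple of a monomial in the $\sk_j^{\pm1}$. If no $\mu_j$ lies in $\pm v^\Z$, the vector $b_\mu$ generates a torsion free module with one-dimensional weight spaces.
\end{proof}

\end{document}
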